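\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy and simplex Hilbert transforms]
{An entropy Bellman function and simplex Hilbert transforms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the simplex Hilbert transform of arbitrary degree, truncated to $N$ scales, on bounded functions supported in a cube. Suppose that the variables can be split into two groups so that all functions but one have rank at most $M$ across the splitting. We prove a bound that is polylogarithmic in both $M$ and $N$, with no assumption on the dependence within either group. The proof uses von Neumann entropy as a Bellman function and moves the cancellation past the functions one at a time.
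\end{abstract}

\maketitle

\section{Introduction and formulation of the result}

In \cite{K}, Kova\v{c} used Bellman functions to bound entangled dyadic forms associated with bipartite graphs. He identified the triangle as an obstacle for the method. The corresponding singular integral, the \emph{triangular Hilbert transform}, originates in the work of Demeter and Thiele \cite{DeT}. It is the case $n=2$ of the \emph{simplex Hilbert transform},
$$ \Lambda_r(F_0,\ldots,F_n):=\int_{|x_0+\cdots+x_n|>r}\ \prod_{j=0}^n F_j(x)\,\frac{dx}{x_0+\cdots+x_n}. $$
Here $x=(x_0,\ldots,x_n)\in\R^{n+1}$, and throughout the paper \emph{$F_j$ does not depend on $x_j$}. Thus $F_j$ is also a function on $\R^n$. It is conjectured that $\Lambda_r$ is bounded on $\mathrm{L}^{n+1}\times\cdots\times\mathrm{L}^{n+1}$ uniformly in $r$; see \cite{DuT}.

Already the local case is open for $n\geq3$. Let the functions be bounded by $1$ and supported in $[-1,1]^n$, let $0<r\leq\frac12$, and denote the number of scales by
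$$ N:=\lceil\log_2(1/r)\rceil. $$
The trivial estimate is $|\Lambda_r|\lesssim_n N$. Zorin-Kranich \cite{ZK} improved it to $o(N)$, extending a theorem of Tao \cite{T} on multilinear Hilbert transforms. Durcik, Kova\v{c}, and Thiele \cite{DKT} then obtained
\begin{equation}\label{eqdkt}
|\Lambda_r(F_0,\ldots,F_n)|\lesssim_n N^{1-2^{1-n}}.
\end{equation}

Much more is known for $n=2$. A dyadic model with one structured function was bounded in \cite{KTZ}. The conjecture itself and its dyadic version were recently proved by OpenAI \cite{O1}, \cite{O2}, and the full range of exponents followed in \cite{LLWW}. An $\mathrm{L}^3$ bound for the trilinear Hilbert transform, a specialization of the case $n=3$, appears in \cite{O3}. These proofs are tied to low degrees: they rely either on writing the form as the trace of a product of three matrices or on quadratic Fourier analysis.

Our argument works in every degree. Fix a partition $\{0,\ldots,n\}=S\cup T$ into two nonempty sets and write $x=(x_S,x_T)$. We say that $F$ has \emph{rank at most $M$} if
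$$ F(x)=\sum_{i=1}^M f_i(x_S)\,g_i(x_T) $$
for some bounded measurable functions $f_i,g_i$. Their norms play no role.

\begin{theorem}\label{thmmain}
Let $n\geq2$ and $q,M\geq1$ be integers, and let $S\cup T$ be any partition as above. Suppose that $F_0,\ldots,F_n$ are bounded complex functions supported in $[-1,1]^n$, and that all but at most $q$ of them have rank at most $M$. Then
$$ |\Lambda_r(F_0,\ldots,F_n)|\lesssim_n N^{1-2^{1-q}}\,\big(\log(2MN)\big)^{6n+3}\prod_{j=0}^n\|F_j\|_{\mathrm{L}^\infty}. $$
In particular, for $q=1$ the bound is polylogarithmic in $M$ and $N$.
\end{theorem}

The power of $N$ thus depends only on the number of functions of high rank, and not on the degree. We describe two instances.

\smallskip\noindent
\emph{Low rank in a single variable.} Take $S=\{0\}$, so that $F_0$ automatically has rank one. For $q=1$ the functions $F_0$ and $F_n$ can be arbitrary. The others need only have their $x_0$-slices in spaces of dimension $M$, and can be entangled in any way in $x_1,\ldots,x_n$. Expanding such functions term by term costs a power of $M$. Theorem \ref{thmmain} gives $N^{o(1)}$ even for $M=\exp(N^{o(1)})$. For comparison, every step function at resolution $r$ has rank $O(2^N)$. At the other extreme, $q=n$ imposes no restriction and returns \eqref{eqdkt} up to logarithms.

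\smallskip\noindent
\emph{Multilinear Hilbert transforms.} We also obtain an estimate in the spirit of Bourgain's multi-frequency lemma \cite{B}.

\begin{corollary}\label{cormulti}
Let $n\geq2$, $a_0=0$, $a_n=1$, and $a_1,\ldots,a_{n-1}\in[-A,A]$. Let $f_0,f_n$ be bounded and supported in $[-1,1]$, and let $f_1,\ldots,f_{n-1}$ be trigonometric polynomials, each with at most $M$ arbitrary real frequencies. Then
$$ \bigg|\int_\R\int_{|t|>r}\prod_{j=0}^n f_j(u+a_jt)\,\frac{dt}{t}\,du\bigg|
\lesssim_{n,A}\big(\log(2MN)\big)^{6n+3}\prod_{j=0}^n\|f_j\|_{\mathrm{L}^\infty(\R)}. $$
\end{corollary}

These results fall short of the conjecture. They are local $\mathrm{L}^\infty$ estimates, they lose a power of $\log N$, and they do not improve \eqref{eqdkt} for completely general functions. Section \ref{secremarks} explains where the hypotheses enter.

Several ingredients are borrowed. The telescoping scheme follows \cite{K}. Attaching a trace functional of a Gram matrix to a variable is the idea behind \cite{O1} and \cite{O2}. Our functional is the von Neumann entropy, which is used in a similar way in Nayak's bound for random access codes \cite{N}. The binary decomposition of scales is that of Rademacher and Menshov. It also appears in \cite{O3}, from which we take the regularized projections of Subsection \ref{subone}. Averaging over dyadic grids goes back to Petermichl \cite{P}. The steps that make the degree irrelevant are Lemma \ref{lemtransfer} and Identity \eqref{eqswitch}.

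Section \ref{secbellman} introduces the Bellman function. Section \ref{sectree} proves a dyadic estimate, from which Section \ref{secmain} deduces Theorem \ref{thmmain}. Corollary \ref{cormulti} is proved in Section \ref{secexample}.

\section{Entropy as a Bellman function}\label{secbellman}

Passing to real and imaginary parts at most doubles the rank, so we work with real functions and real Hilbert spaces. For a box $B$ we write $[f]_B$ for the average of $f$ over $B$. The space $\Ltwo(B)$ carries the norm $\|f\|_B:=[|f|^2]_B^{1/2}$. The left and right halves of an interval $I$ are $I_+$ and $I_-$, and $\vartheta_I:=\mathbf{1}_{I_+}-\mathbf{1}_{I_-}$.

We call $S$ and $T$ the two \emph{groups}. Indices from different groups are \emph{opposite}. An \emph{operator in direction $b$}, from $I$ to $J$, is a bounded measurable family of linear maps $\Ltwo(I)\to\Ltwo(J)$, parametrized by the variables other than $x_b$ in the group of $b$. It acts on scalar or Hilbert-valued functions in the variable $x_b$, with all other variables frozen. We use three facts repeatedly.
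\begin{itemize}
\item[(1)] An operator in direction $b$ commutes with multiplication by any function that does not depend on $x_b$.
\item[(2)] Operators in opposite directions commute, because they act on different factors of the tensor product corresponding to $x=(x_S,x_T)$.
\item[(3)] For the same reason, these operators do not increase the rank.\footnote{In intermediate steps we allow the factors $f_i,g_i$ to be merely square integrable.}
\end{itemize}

Fix opposite indices $a,b$ and a number $R\geq1$. The function
$$ \phi(\gamma):=\gamma\log(eR/\gamma),\qquad\phi(0):=0, $$
is increasing and concave on $[0,R]$. Let $c=I\times Y\times Z$ be a dyadic cube in the $n$ variables other than $x_a$. Here $x_b\in I$, the remaining variables $y\in Y$ belong to the group of $b$, and the variables $z\in Z$ belong to the group of $a$. Either of $y,z$ may be absent.

Let $v$ be a function on $c$ with values in a Hilbert space $\mathcal H$ and with $|v|^2\leq R$. For each $y$ define
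$$ X\colon\Ltwo(Z;\mathcal H)\to\Ltwo(I),\qquad (X\xi)(x_b):=\big[\langle v(x_b,y,z),\xi(z)\rangle\big]_{z\in Z}. $$
Then $\|X\|_\HS=\|v(\cdot,y,\cdot)\|_{I\times Z}$. We only consider $v$ for which the ranks of these operators are bounded. Our Bellman function is
$$ \cB_c(v):=\big[\tr\phi(X^*X)\big]_{y\in Y}=\big[\tr\phi(XX^*)\big]_{y\in Y}. $$

\begin{lemma}\label{lemsize}
\textup{(a)} If $|v|^2+|v'|^2\leq R$, then
$$ 0\leq\cB_c(v)\leq\cB_c(v\oplus v')\leq\cB_c(v)+\cB_c(v'). $$
\textup{(b)} If every $X$ has rank at most $d$, then $\cB_c(v)\leq\|v\|_c^2\log(RdN)+1/N$.
\end{lemma}

\begin{proof}
We first record a quantitative form of concavity. If a positive semidefinite operator $\Gamma$ of finite rank is the average of finitely many positive semidefinite operators $\Gamma_J$, then
\begin{equation}\label{eqklein}
\tr\phi(\Gamma)-\avg_J\tr\phi(\Gamma_J)\geq\avg_J\big\|\Gamma_J^{1/2}-\Gamma^{1/2}\big\|_\HS^2.
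\end{equation}
Indeed, after restricting to the range of $\Gamma$, the left hand side equals
$$ \avg_J\tr\big(\Gamma_J\log\Gamma_J-\Gamma_J\log\Gamma-\Gamma_J+\Gamma\big). $$
Expand this in orthonormal eigenbases $(u_i)$ of $\Gamma_J$ and $(w_j)$ of $\Gamma$. Both sides of \eqref{eqklein} become sums with the weights $\langle u_i,w_j\rangle^2$, and the claim follows from
$\alpha\log(\alpha/\gamma)-\alpha+\gamma\geq(\sqrt\alpha-\sqrt\gamma)^2$.

Adjoining $v'$ adds a positive semidefinite operator to $XX^*$. The eigenvalues increase and stay in $[0,R]$, which gives the lower bounds in (a). For the upper bound, average the operators $X^*X$ belonging to $v\oplus v'$ and $v\oplus(-v')$. They are unitarily equivalent, and their average is the direct sum of the operators belonging to $v$ and $v'$. Now apply \eqref{eqklein}. Part (b) follows from the tangent line inequality $\phi(\gamma)\leq\gamma\log(R/t)+t$ with $t=1/(dN)$.
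\end{proof}

For $j\geq1$ put
$$ \Box_j\cB_c(v):=\cB_c(v)-\avg_{c'}\cB_{c'}(v), $$
where $c'$ runs through the dyadic subcubes $j$ generations below $c$. When this difference is small, restricting $v$ to a subinterval is almost the same as applying a contraction to it.

\begin{lemma}\label{lemgain}
\textup{(a)} For each dyadic $J\subseteq I$ with $|J|=2^{-j}|I|$ there is a contraction $O_J$ in direction $b$, from $I$ to $J$, such that
$$ \avg_J\|v-O_Jv\|_{J\times Y\times Z}^2\leq\Box_j\cB_c(v). $$
\textup{(b)} There is an operator $A$ in direction $b$, from $I$ to $I$, such that
$$ A+A^*=\vartheta_I,\qquad\|A\|\lesssim1,\qquad\|Av\|_c^2\lesssim\Box_1\cB_c(v). $$
\end{lemma}

\begin{proof}
Fix $y$. Define $X_J$ like $X$, with $J$ in place of $I$. Then $\Gamma:=X^*X$ is the average of the operators $\Gamma_J:=X_J^*X_J$. Take the polar decompositions $X=\Omega\,\Gamma^{1/2}$ and $X_J=\Omega_J\Gamma_J^{1/2}$, which depend measurably on $y$, and set $O_J:=\Omega_J\Omega^*$. We have
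\begin{equation}\label{eqpolar}
\begin{aligned}
X_J-O_JX&=\Omega_J\big(\Gamma_J^{1/2}-\Gamma^{1/2}\big),\\
(1-O_J^*O_J)X&=\Omega\,(1-\Omega_J^*\Omega_J)\big(\Gamma^{1/2}-\Gamma_J^{1/2}\big).
\end{aligned}
\end{equation}
Subdividing $Z$ writes $X_JX_J^*$ as an average of the corresponding operators for the smaller boxes. By \eqref{eqklein} this can only decrease the mean of $\tr\phi$. Subdividing $Y$ leaves that mean unchanged. Another application of \eqref{eqklein} therefore gives
$$ \Big[\avg_J\big\|\Gamma_J^{1/2}-\Gamma^{1/2}\big\|_\HS^2\Big]_{y\in Y}\leq\Box_j\cB_c(v), $$
and (a) follows from the first line of \eqref{eqpolar}.

For (b), let $\rho_\pm\colon\Ltwo(I)\to\Ltwo(I_\pm)$ be the restriction maps, so that $\rho_\pm^*\rho_\pm=1\pm\vartheta_I$. Write $O_\pm:=O_{I_\pm}$ and define
$$ A:=\frac14\sum_\pm\pm\Big((\rho_\pm+O_\pm)^*(\rho_\pm-O_\pm)-(1-O_\pm^*O_\pm)\Big). $$
Then $A+A^*=\frac12\sum_\pm\pm(\rho_\pm^*\rho_\pm-1)=\vartheta_I$ and $\|A\|\lesssim1$. The bound for $Av$ follows from the two lines of \eqref{eqpolar}.
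\end{proof}

\section{A single tree estimate}\label{sectree}

Let $Q_0\subset\R^{n+1}$ be a cube. A \emph{tree} with root $Q_0$ is a family $\cT$ of its dyadic subcubes that contains $Q_0$ and the parent of each of its other members. Write $Q=I_0(Q)\times\cdots\times I_n(Q)$, let $\ell(Q)$ be the sidelength, and let $Q^{(j)}$ be the projection of $Q$ obtained by deleting the $j$-th factor. We call $\cT$ \emph{$K$-thin} if, for every $j$, at most $K$ of its cubes have the same projection $Q^{(j)}$. Define
$$ \Theta_Q(x):=\prod_{j=0}^n\vartheta_{I_j(Q)}(x_j),\qquad\cA_Q(F_0,\ldots,F_n):=\big[F_0\cdots F_n\,\Theta_Q\big]_Q, $$
and abbreviate $L:=\log_2(8MN)$.

\begin{proposition}[Single tree estimate]\label{proptree}
Let $\cT$ be a $K$-thin tree contained in generations $0,\ldots,N$. If $|F_j|\leq1$ for all $j$, and all but at most $q\geq1$ of these functions have rank at most $M$, then
$$ \sum_{Q\in\cT}\ell(Q)^n\,|\cA_Q(F_0,\ldots,F_n)|\lesssim_{n,K}N^{1-2^{1-q}}L^{6n+3}\,\ell(Q_0)^n. $$
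\end{proposition}

The cubes whose $n+1$ indices have bitwise sum zero form a $1$-thin tree, so the proposition covers the Walsh model of $\Lambda_r$. In the proof we normalize $Q_0=[0,1)^{n+1}$ and let constants depend on $n$ and $K$. The cubes of $\cT$ with sidelength $2^{-k}$ form the family $\cT_k$. Thinness gives
\begin{equation}\label{eqmass}
\sum_{Q\in\cT}\ell(Q)^n\leq K(N+1).
\end{equation}

\subsection{Stable sequences}

For an integer $k\geq1$, let $k^-$ be obtained from $k$ by replacing its lowest nonzero binary digit with $0$. Put $\pi(k):=\{k,k^-,(k^-)^-,\ldots,0\}$ and $\pi(0):=\{0\}$. In the range $1\leq k\leq N+1$ we have
\begin{equation}\label{eqbinary}
|\pi(k)|\leq L,\qquad\pi(k)\setminus\{k\}=\pi(k^-)\subseteq\pi(k-1),
\end{equation}
and each integer lies in at most $L$ of the intervals $(k^-,k]$. For $Q\in\cT_k$ let $Q^-$ be its ancestor of generation $k^-$. Let $Q[i]$ be the box obtained from $Q$ by enlarging the single factor $I_i(Q)$ to $I_i(Q^-)$.

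Set $H:=NM^n$ and $D:=M^{2n}$. A sequence $U=(U^k)_{k=0}^N$ of functions on $Q_0$ is \emph{admissible} if $|U^k|\leq H$ and $U^k$ has rank at most $D$ on every dyadic cube of generation $k$. It is \emph{$a$-stable with constant $\beta\geq1$} if, for each $Q\in\cT\setminus\{Q_0\}$, there is a contraction $O_Q$ in direction $a$, from $I_a(Q^-)$ to $I_a(Q)$, such that
\begin{equation}\label{eqstable}
\|U^0\|_{Q_0}^2+\sum_{k=1}^N\sum_{Q\in\cT_k}2^{-nk}
\Big(\|U^k-U^{k^-}\|_Q^2+\sum_B\|U^{k^-}-O_QU^{k^-}\|_B^2\Big)\leq\beta.
\end{equation}
Here $B$ runs through $Q$ and the boxes $Q[i]$ with $i$ opposite to $a$.

Multiplication by $F_a$ commutes with $O_Q$, so it preserves $a$-stability and its constant. The next lemma lets us change the direction, and hence multiply by the other functions as well.

\begin{lemma}[Change of direction]\label{lemtransfer}
Let $a,b$ be opposite. Consider at most $2n$ admissible sequences, each $a$-stable with constant $\beta$.
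\begin{itemize}
\item[(a)] Each of them is $b$-stable with constant $O(L^3\beta)$.
\item[(b)] For $Q\in\cT$ there are operators $A_{b,Q}$ in direction $b$, from $I_b(Q)$ to itself, with
\begin{equation}\label{eqleibniz}
A_{b,Q}+A_{b,Q}^*=\vartheta_{I_b(Q)},\qquad A_{b,Q}\mathbf1=0,\qquad\|A_{b,Q}\|\lesssim1,
\end{equation}
such that each of the sequences $U$ satisfies
$$ \sum_{k=0}^N\sum_{Q\in\cT_k}2^{-nk}\|A_{b,Q}U^k\|_Q^2\lesssim L^2\beta. $$
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: removing the variable $x_a$.}
For each of the sequences define
$$ e_{Q_0}:=U^0,\qquad e_P:=U^k-O_PU^{k^-}\quad\text{on }P\in\cT_k,\ k\geq1. $$
By \eqref{eqstable}, $\sum_P\ell(P)^n\|e_P\|_P^2\lesssim\beta$. Each $e_P$ has rank at most $2D$. We regard it as a function on $P^{(a)}$ with values in $\Ltwo(I_a(P))$, and as such it is bounded by $2H$.

Let $c\subseteq Q_0^{(a)}$ be any dyadic cube of generation $k\leq N+1$. Define $v_c$ on $c$ as the direct sum of the constant function $H$ and of all $e_P$, for all the sequences, such that $P^{(a)}\supseteq c$ and the generation of $P$ lies in $\pi(k)$. By thinness, $|v_c|^2\leq R:=9nKLH^2$. We use the Bellman function with this $R$.

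Iterating the definition of $e_P$ shows that, on $Q\in\cT_k$, the function $U^k$ is a sum of at most $L$ terms. There is one term for each ancestor $P\supseteq Q$ with generation in $\pi(k)$, and it is the image of $e_P$ under a contraction in direction $a$. These contractions commute with operators in direction $b$. Consequently, if $\Xi$ is an operator in direction $b$ from $I_b(Q)$ to $J\subseteq I_b(Q)$, and $Q_J$ denotes $Q$ with its $b$-th factor replaced by $J$, then
\begin{equation}\label{eqdom}
\|\Xi U^k\|_{Q_J}^2\leq L\,\|\Xi v_c\|_{(Q_J)^{(a)}}^2,\qquad c=Q^{(a)}.
\end{equation}

\smallskip
\emph{Step 2: telescoping.}
For $0\leq s<t\leq N+1$ put
$$ E_s:=\avg_c\cB_c(v_c),\qquad\Delta(s,t):=\avg_c\Box_{t-s}\cB_c(v_c)\geq0, $$
with averages over all $c$ of generation $s$, and define $E_{N+1}$ in the same way. Let $\mu_t$ be the sum of $2^{-nt}\cB_{P^{(a)}}(e_P)$ over $P\in\cT_t$ and over the sequences; in particular $\mu_{N+1}=0$. Since $\log(2RDN)\lesssim L$, Lemma \ref{lemsize}(b) and \eqref{eqmass} give $\sum_t\mu_t\lesssim L\beta$.

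Suppose that $s=t-1$ or $s=t^-$, and that $c'\subseteq c$ have generations $t$ and $s$. By \eqref{eqbinary}, $v_{c'}$ consists of some components of $v_c$, together with the functions $e_P$ for which $P^{(a)}=c'$. Lemma \ref{lemsize}(a) yields
$$ E_t\leq E_s-\Delta(s,t)+\mu_t. $$
The same lemma gives $E_t\geq\phi(H^2)$ and $E_0\leq\phi(H^2)+\mu_0$. Thus the sequence
$$ \widetilde E_t:=E_t-\phi(H^2)+\sum_{j>t}\mu_j $$
is nonnegative and nonincreasing, $\widetilde E_0\lesssim L\beta$, and $\Delta(s,t)\leq\widetilde E_s-\widetilde E_t$ for both choices of $s$. The intervals $(t^-,t]$ overlap at most $L$ times, so
\begin{equation}\label{eqtele}
\sum_{k=0}^N\Delta(k,k+1)\lesssim L\beta,\qquad\sum_{t=1}^N\Delta(t^-,t)\lesssim L^2\beta.
\end{equation}

\smallskip
\emph{Step 3: proof of \textup{(a)}.}
Let $Q\in\cT_t$, $s=t^-$, and $P=Q^-$. Apply Lemma \ref{lemgain}(a) to $v_c$ with $c=P^{(a)}$ and $j=t-s$. Let $O'_Q$ be the resulting contraction $O_J$ for $J=I_b(Q)$. It depends only on $P$ and $J$.

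Let $i$ be opposite to $b$. For fixed $P$, distinct boxes $Q[i]$ are disjoint and each arises from at most $K$ cubes $Q$. Hence, by \eqref{eqdom},
\begin{align*}
\sum_{Q\in\cT_t,\ Q^-=P}2^{-nt}\|U^s-O'_QU^s\|_{Q[i]}^2
&\leq K2^{-ns}\avg_J\|U^s-O_JU^s\|_{P_J}^2\\
&\leq KL\,2^{-ns}\,\Box_{t-s}\cB_c(v_c).
\end{align*}
Summing over $P$ gives at most $K^2L\,\Delta(t^-,t)$. By \eqref{eqtele}, the sum over $t$ is $O(L^3\beta)$.

It remains to treat the box $B=Q$. Write $u=U^s$, $O=O_Q$, and $O'=O'_Q$. Since $O$ and $O'$ commute, on $Q$ we have
$$ u-O'u=(u-Ou)+O(u-O'u)-O'(u-Ou). $$
Both operators are contractions, so
\begin{equation}\label{eqsquare}
\|u-O'u\|_Q\leq\|u-Ou\|_Q+\|u-O'u\|_{Q[a]}+\|u-Ou\|_{Q[b]}.
\end{equation}
The middle term was just estimated, and the other two are controlled by $a$-stability. The remaining terms in \eqref{eqstable} do not depend on the direction. This proves (a).

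\smallskip
\emph{Step 4: proof of \textup{(b)}.}
For $Q\in\cT_k$ take $A$ from Lemma \ref{lemgain}(b), applied to $v_c$ with $c=Q^{(a)}$. With inner products taken in $\Ltwo(I_b(Q))$, define
$$ A_{b,Q}f:=Af-\langle f,\mathbf1\rangle A\mathbf1+\langle f,A\mathbf1\rangle\mathbf1. $$
The correction is skew-adjoint, and $\langle\mathbf1,A\mathbf1\rangle=\frac12\langle\mathbf1,\vartheta_{I_b(Q)}\rangle=0$. This gives \eqref{eqleibniz}. Recall that $|U^k|\leq H$ and that the constant $H$ is a component of $v_c$. Using \eqref{eqdom} again,
$$ \|A_{b,Q}U^k\|_Q\leq\|AU^k\|_Q+2H\|A\mathbf1\|_Q\lesssim L^{1/2}\|Av_c\|_c. $$
The conclusion follows from Lemma \ref{lemgain}(b), thinness, and the first estimate in \eqref{eqtele}.
\end{proof}

\subsection{Proof of Proposition \ref{proptree} for $q=1$}\label{subone}

After relabeling, $F_0,\ldots,F_{n-1}$ have rank at most $M$ and $n\in T$. We first replace $F_n$ by an admissible sequence.

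For $j<n$ choose an Auerbach basis in the subspace of $\mathrm{L}^\infty$ spanned by the $x_S$-factors of $F_j$. This gives an expansion of $F_j$ with at most $M$ terms, all of whose factors are bounded by $1$. Therefore
$$ G:=F_0\cdots F_{n-1}=\sum_{i=1}^{M^n}\varphi_i(x_S)\gamma_i(x_T),\qquad|\varphi_i|,|\gamma_i|\leq1. $$
Let $\varepsilon:=N^{-1}M^{-n/2}$. For each $x_T$ and each dyadic cube $B$ of generation $k$ in the variables $x_S$, let $\lambda\in\R^{M^n}$ minimize
$$ \Big\|F_n(\cdot,x_T)-\sum_i\lambda_i\varphi_i\Big\|_B^2+\varepsilon^2|\lambda|^2, $$
and set $F_n^k(\cdot,x_T):=\sum_i\lambda_i\varphi_i$ on $B$. Comparison with $\lambda=0$ gives $|\lambda|\leq1/\varepsilon$, so $|F_n^k|\leq H$. The function $F_n^k$ does not depend on $x_n$.

The normal equations are $[(F_n-F_n^k)\varphi_i]_B=\varepsilon^2\lambda_i$. They imply $|[(F_n-F_n^k)G]_B|\leq1/N$. Using this in generation $k+1$, we get
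\begin{equation}\label{eqreplace}
\big|\cA_Q-[G\,F_n^{k+1}\,\Theta_Q]_Q\big|\leq1/N\qquad\text{for }Q\in\cT_k.
\end{equation}
By \eqref{eqmass} these errors contribute $O(1)$.

The pairs $(F_n^k,\varepsilon\lambda)$ are the orthogonal projections of $(F_n,0)$ onto an increasing sequence of subspaces of $\Ltwo(Q_0;\R\oplus\R^{M^n})$. Orthogonality of their increments gives
\begin{equation}\label{eqorth}
\|F_n^0\|_{Q_0}^2+\sum_{k=0}^N\|F_n^{k+1}-F_n^k\|_{Q_0}^2\leq1,\qquad\sum_{k=1}^N\|F_n^k-F_n^{k^-}\|_{Q_0}^2\leq L.
\end{equation}
For $f$ independent of $x_n$, thinness gives $\sum_{Q\in\cT_k}2^{-nk}\|f\|_Q^2\leq K\|f\|_{Q_0}^2$. Thus $(F_n^k)_k$ is $n$-stable with constant $O(L)$, where $O_Q$ sends a function of $x_n$ to its average.

For $0\leq m\leq n-1$ consider the partial products
$$ V_m:=F_0\cdots F_m,\qquad W_m^k:=F_{m+1}\cdots F_{n-1}F_n^k. $$
These are $2n$ admissible sequences, with $V_m$ constant in $k$. The sequence $V_0$ is $0$-stable with constant $1$, because it does not depend on $x_0$. At most two applications of Lemma \ref{lemtransfer}(a) lead from any direction to any other. If $V_m$ is $m$-stable, we make it $(m+1)$-stable and multiply by $F_{m+1}$. In the same way we descend from $W_{n-1}$ to $W_0$.

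After at most $2n$ changes of direction, each of the sequences is stable in any prescribed direction, with constant $O(L^{6n+1})$. Lemma \ref{lemtransfer}(b) now supplies operators $A_{b,Q}$ for every $b\in\{0,\ldots,n\}$. For $Q\in\cT_k$ put
$$ g(Q):=\sum_{b=0}^n\sum_{m=0}^{n-1}\big(\|A_{b,Q}V_m\|_Q^2+\|A_{b,Q}W_m^{k+1}\|_Q^2\big). $$
The operators are uniformly bounded, so by \eqref{eqorth} the passage from $W_m^k$ to $W_m^{k+1}$ costs only $O(1)$. Hence
\begin{equation}\label{eqg}
\sum_{Q\in\cT}\ell(Q)^ng(Q)\lesssim L^{6n+3}.
\end{equation}

It remains to prove $|[G\,F_n^{k+1}\Theta_Q]_Q|\lesssim g(Q)$. Fix $Q\in\cT_k$ and abbreviate $A_b=A_{b,Q}$, $\vartheta_b=\vartheta_{I_b(Q)}(x_b)$, and $W_m=W_m^{k+1}$. Define the bilinear forms
$$ \Psi_b(V,W):=\Big[V\cdot A_bW\cdot\prod_{i\neq b}\vartheta_i\Big]_Q. $$
Since $A_0V_0=0$ and $A_nW_{n-1}=0$, Property \eqref{eqleibniz} gives
\begin{equation}\label{eqends}
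\Psi_0(V_0,W_0)=[G\,F_n^{k+1}\Theta_Q]_Q,\qquad\Psi_n(V_{n-1},W_{n-1})=0.
\end{equation}
Since $A_m$ commutes with multiplication by $F_m$,
\begin{equation}\label{eqpass}
\Psi_m(V_{m-1},W_{m-1})=\Psi_m(V_m,W_m)\qquad\text{for }1\leq m\leq n-1.
\end{equation}
For opposite $a,b$ we have $A_aA_b=A_bA_a$, so that
$$ \vartheta_bA_a-\vartheta_aA_b=A_b^*A_a-A_a^*A_b. $$
Consequently,
\begin{equation}\label{eqswitch}
\Psi_a(V,W)-\Psi_b(V,W)=\Big[\big(A_bV\cdot A_aW-A_aV\cdot A_bW\big)\prod_{i\neq a,b}\vartheta_i\Big]_Q.
\end{equation}
For $(V,W)=(V_m,W_m)$ this is $O(g(Q))$ by the Cauchy--Schwarz inequality. The same bound holds when $a,b$ lie in the same group, as we can pass through an opposite index. Finally, \eqref{eqends} and \eqref{eqpass} give
$$ [G\,F_n^{k+1}\Theta_Q]_Q=\sum_{m=0}^{n-1}\big(\Psi_m(V_m,W_m)-\Psi_{m+1}(V_m,W_m)\big)=O(g(Q)). $$
Together with \eqref{eqreplace} and \eqref{eqg}, this proves the case $q=1$.

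\subsection{Proof of Proposition \ref{proptree} for general $q$}

We induct on $q$, losing a square root in each step as in \cite{DKT}. Let $q\geq2$ and let $F_j$ be one of the exceptional functions. On $Q^{(j)}$ define
$$ Y_Q:=\pm\Big[\Theta_Q\prod_{i\neq j}F_i\Big]_{x_j\in I_j(Q)}, $$
where the sign is that of $\cA_Q$, and extend $Y_Q$ by zero. Then
$$ \Big(\sum_{Q\in\cT}\ell(Q)^n|\cA_Q|\Big)^2=\Big(\int F_j\sum_QY_Q\Big)^2\leq2\sum_Q\sum_{P:\,P^{(j)}\subseteq Q^{(j)}}\Big|\int Y_QY_P\Big|. $$
For fixed $Q$, the terms with $\ell(P)=\ell(Q)$ contribute at most $K\ell(Q)^n$. For smaller $P$, the Haar functions of $Q$ in the variables other than $x_j$ are constant on $P^{(j)}$. Thus
$$ \Big|\int Y_QY_P\Big|\leq\big[\ell(P)^n|\cA_P(F_0^w,\ldots,F_n^w)|\big]_{w\in I_j(Q)}, $$
where $F_j^w:=1$ and $F_i^w:=F_i\cdot(F_i|_{x_j=w})$ for $i\neq j$. All but at most $q-1$ of these functions have rank at most $M^2$. The cubes $P$ lie in at most $K$ subtrees with roots of sidelength $\ell(Q)$. By the induction hypothesis, the inner sum is $O(N^{1-2^{2-q}}L^{6n+3}\ell(Q)^n)$. We sum over $Q$ using \eqref{eqmass} and take the square root. \qed

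\section{Completing the proof of the main theorem}\label{secmain}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Normalize $|F_j|\leq1$ and write $\sigma(x):=x_0+\cdots+x_n$. Let $\eta$ be the convolution of $n+1$ copies of $\vartheta_{[-1/2,1/2)}$, and put
$$ \psi(u):=\int_{-u}^\infty\eta(s)\,ds,\qquad\kappa:=\psi*\eta. $$
The function $\psi$ is continuous and vanishes for $|u|\geq(n+1)/2$. One of $\psi,\eta$ is even and the other is odd. Hence $\kappa$ is odd, bounded, and supported in $[-n-1,n+1]$. Moreover,
$$ c_n:=\int_0^\infty\kappa(s)\,ds=\int_\R\psi(u)^2\,du>0. $$

Given $\lambda\in[1,2)$ and $\tau\in[0,\lambda)^{n+1}$, tile $\R^{n+1}$ by cubes of sidelength $\lambda$ with vertices in $\tau+\lambda\mathbb Z^{n+1}$. Only $O_n(1)$ tiles meet the support of $F_0\cdots F_n$. In each tile consider the dyadic subcubes $Q$ of generations $0,\ldots,N$ whose centers $z_Q$ satisfy
$$ |\sigma(z_Q)|\leq\tfrac{n+1}{2}\,\ell(Q). $$
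Passing to the parent changes $\sigma(z_Q)$ by at most $\frac{n+1}{2}\ell(Q)$. Therefore these cubes, if there are any, form a tree, and it is $(n+2)$-thin. Proposition \ref{proptree} gives
$$ \Big|\sum_Q\psi\Big(\frac{\sigma(z_Q)}{\ell(Q)}\Big)\ell(Q)^n\cA_Q\Big|\lesssim_nN^{1-2^{1-q}}L^{6n+3}. $$

Averaging in $\tau$ replaces the sum over the centers of cubes of sidelength $\ell$ by $\ell^{-n-1}\int_{\R^{n+1}}dz$. The contribution of those cubes becomes
$$ \int_{\R^{n+1}}F_0\cdots F_n(x)\,\frac1\ell\,\kappa\Big(\frac{\sigma(x)}{\ell}\Big)\,dx. $$
Integrating also with respect to $d\lambda/\lambda$, we obtain the desired estimate for the form with kernel $k(\sigma(x))$, where
$$ k(s):=\int_{2^{-N}}^2\kappa\Big(\frac s\ell\Big)\frac{d\ell}{\ell^2}=\frac1s\int_{|s|/2}^{2^N|s|}\kappa(u)\,du. $$
We have $|k|\lesssim_n2^N$ everywhere, and $k(s)=c_n/s+O_n(1)$ for $|s|\geq(n+1)2^{-N}$. Since $2^{-N}\leq r<2^{1-N}$, the difference $k(s)-c_ns^{-1}\mathbf1_{\{|s|>r\}}$ has $\mathrm L^1$ norm $O_n(1)$ on $[-n-1,n+1]$. Its contribution to the form is $O_n(1)$, and the theorem follows.
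\end{proof}

\section{An example: multilinear Hilbert transforms}\label{secexample}

\begin{proof}[Proof of Corollary \ref{cormulti}]
Substitute $u=-\sum_ia_ix_i$ and $t=\sum_ix_i$. Then
$$ u+a_jt=\sum_{i\neq j}(a_j-a_i)x_i $$
does not involve $x_j$. For fixed $x_1,\ldots,x_{n-1}\in[0,1]$, the map $(x_0,x_n)\mapsto(u,t)$ preserves area. On the support of $f_0(u)f_n(u+t)$ we have $|x_0|,|x_n|\leq C$ for some $C=C(n,A)\geq1$.

Let $J_0=J_n=[-C,C]$ and $J_i=[0,1]$ for the other indices. The integral in the corollary equals $\Lambda_r(F_0,\ldots,F_n)$ with
$$ F_j(x):=f_j\Big(\sum_{i\neq j}(a_j-a_i)x_i\Big)\prod_{i\neq j}\mathbf1_{J_i}(x_i). $$
Take $S=\{0\}$. Then $F_0$ has rank one. Each of $F_1,\ldots,F_{n-1}$ has rank at most $M$, because the exponential of a linear form factors. After a dilation by $C$, Theorem \ref{thmmain} applies with $q=1$.
\end{proof}

\section{Several remarks}\label{secremarks}

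\subsection{The role of the rank}

The rank is used quantitatively only through Lemma \ref{lemsize}(b), where it appears under a logarithm together with the bound $H$. One might try to dispense with it by letting an operator in direction $b$ depend on all the other variables. The Gram matrices would then have bounded size. However, operators in different directions would no longer commute, and both \eqref{eqsquare} and \eqref{eqswitch} would be lost. We do not know how to control these commutators for general functions.

\subsection{Comments on the norms}

Proposition \ref{proptree} does not immediately yield global $\mathrm L^p$ estimates. Multiplication by $F_a$ preserves stability because $F_a$ is bounded, and cutting an unbounded function into level sets can destroy its low rank. It would be interesting to prove an $\mathrm L^{n+1}$ version of Theorem \ref{thmmain}, and to remove the powers of $\log N$ when $q=1$.

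\end{document}
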